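# Symmetry breaking and stability of a quantized vortex street of corotating pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A superfluid vortex street consists of corotating vortex pairs, and simulations have shown that a vibrating obstacle enlarges the pairs in one row. We analyze such streets rigorously in the point-vortex model, for pairs of small size $d$. We construct exact symmetric and asymmetric streets with an arbitrary phase lag, or twist, between successive pairs. For half of all twists, the row symmetry breaks without any forcing, at a rate that stays finite as $d\to0$. In a spatially periodic street, a size imbalance either persists forever or alternates between the rows forever, with a sharp threshold between the two behaviors. The untwisted symmetric streets are unstable at every spacing ratio, including von Kármán's. For an explicit interval of twists, exactly one spacing ratio is spectrally stable at all wavelengths.

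## I. Introduction

The wake of a bluff body often takes the form of two staggered rows of vortices. Von Kármán found that a point-vortex street of period $\ell$ and width $h\ell$ has no exponentially growing mode only at $h=h_K$, where $\cosh\pi h_K=\sqrt2$ [1]. Jimenez [2] and MacKay [3] explained why such an isolated stable ratio generically survives Hamiltonian perturbations with fore–aft symmetry. Streets with one vortex patch of each sign per period have recently been obtained as energy maximizers, with conditional nonlinear stability under perturbations of the same period [4].

In a superfluid, each vortex of the street is replaced by a rotating pair of quantized vortices. This was predicted from the Gross–Pitaevskii (GP) equation [5] and later observed [6]. Saito, Tazaki, and Aioi [7] found numerically that an obstacle vibrating at about twice the shedding frequency enlarges the pairs in one row. They also saw the two rows exchange roles. Both Refs. [5] and [7] appeal to von Kármán's criterion, which ignores the internal motion of the pairs. The closest study of that motion is by Maches *et al.* [8], who examined periodic and finite streets of point-vortex clusters numerically.

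Here we determine analytically when the row symmetry breaks, when the asymmetry is permanent, and how the internal motion changes von Kármán's criterion. The mechanism is a resonance between equal pairs in opposite rows, whose effect does not vanish for small pairs. Averaging and KAM theory have been applied to finitely many tight pairs before [9,10], and the planar analogue of the resonant configuration is the leapfrogging quartet [11]. To our knowledge, the results below for a street are new.

Section II sets up the equations. Section III A constructs the streets and their normal modes, Sec. III B treats symmetric streets, and Sec. III C treats modulated ones. Section IV summarizes the results and their limits.

## II. Formulation of the problem

Vortices separated by many healing lengths obey the point-vortex limit of the GP equation [12]. In units of $\ell$ and $m\ell^2/\hbar$,

$$
\dot{\bar z}_a=-i\sum_{b\ne a}\frac{\sigma_b}{z_a-z_b},\qquad \sigma_b=\pm1, \tag{1}
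$$

with infinite sums taken symmetrically. All our theorems concern Eq. (1).

Pair $j\in\mathbb Z$ consists of two vortices of sign $\sigma_j=(-1)^j$ at $Z_j\pm\zeta_j/2$. We write

$$
Z_j=\tfrac j2+Ut+x_j+i\sigma_j\left(\tfrac h2+y_j\right),\qquad \zeta_j^2=\rho_je^{i\sigma_j\alpha_j}.
$$

For $k\ne j$, put $n=(k-j)/2$, $s=(-1)^{k-j}$, $q=\rho_je^{i\alpha_j}$, $q'=\rho_ke^{is\alpha_k}$, and

$$
D=-n+x_j-x_k+i\left[\tfrac h2+y_j-s\left(\tfrac h2+y_k\right)\right].
$$

Expanding Eq. (1), and conjugating it for odd $j$, gives

$$
U+\dot x_j-i\dot y_j=-i\sum_k s\left[\frac2D+\frac{q+q'}{2D^3}+O(\rho^2D^{-5})\right], \tag{2}
$$

$$
\dot\rho_j-i\rho_j\dot\alpha_j=-4i+iq\sum_k s\left[\frac4{D^2}+\frac{q+3q'}{D^4}+O(\rho^2D^{-6})\right]. \tag{3}
$$

The remainders are convergent series and are retained throughout. The exact equations have three properties.

- **Reversibility.** They are invariant under $(t,j,x,\alpha)\to(-t,-j,-x,-\alpha)$.
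- **Antisymmetry.** $\sigma_j\dot Z_j=\sum_kf_{jk}$ with $f_{jk}=-f_{kj}$.
- **Symplectic structure.** They preserve $\sum_j(2\,dx_j\wedge dy_j+\tfrac18d\rho_j\wedge d\alpha_j)$.

The strain $S_j=\sum_ks/D^2$ makes each pair breathe as it rotates. We remove the leading effect of this by using

$$
\nu_j=4/\rho_j+4\,\mathrm{Re}(e^{i\alpha_j}S_j),
$$

and call $d_j=2\nu_j^{-1/2}$ the mean size of the pair. Equation (3) becomes

$$
\begin{aligned}
\dot\alpha_j&=\nu_j-8\,\mathrm{Re}(e^{i\alpha_j}S_j)+O(\rho),\\
\dot\nu_j&=8\,\mathrm{Im}(e^{2i\alpha_j}S_j^2)+4\,\mathrm{Re}(e^{i\alpha_j}\dot S_j)\\
&\quad+4\sum_ks\,\mathrm{Im}\frac{e^{2i\alpha_j}+3(\rho_k/\rho_j)e^{i(\alpha_j+s\alpha_k)}}{D^4}+O(\rho),
\end{aligned} \tag{4}
$$

where $\dot S_j$ is evaluated with Eq. (2).

We introduce a small parameter $\varepsilon=d^2/4$, a twist $\chi$ defined modulo $4\pi$, and positive integers $N_\pm$:

$$
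\theta_j=\frac t\varepsilon-\frac{\chi j}2,\qquad \alpha_j=N_{\sigma_j}\theta_j+a_j,\qquad \nu_j=\frac{N_{\sigma_j}}\varepsilon+p_j .
$$

The street is called *symmetric* if $N_+=N_-=1$ and *modulated* if $N_+\ne N_-$. A twist is natural in a wake, since the pairs start rotating at different times. A symmetric street is spatially $\ell$-periodic, or *untwisted*, when $\chi\in2\pi\mathbb Z$.

The equations for $X_j=(x_j,y_j,a_j,p_j)$ are $2\pi$-periodic in $t/\varepsilon$. They are analytic in $\varepsilon$ and in small bounded sequences $X$, including at $\varepsilon=0$. Indeed $|D|\ge|n|/2$, so every sum converges absolutely once the value of $2/D$ at $X=0$ is subtracted. These bounds are uniform in $h$ and $\chi$.

At $\varepsilon=0$, the average over $t/\varepsilon$ for a symmetric street is

$$
U+\dot x_j-i\dot y_j=-2i\sum_k\frac sD,\qquad \dot a_j=p_j,\qquad
\dot p_j=-12\sum_{k-j\ \rm odd}\mathrm{Im}\frac{e^{i(\chi n+a_j-a_k)}}{D^4}. \tag{5}
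$$

The force in the last equation contains no factor of $d$. For a modulated street that force averages to zero.

We need the sums $F_r(\varphi)=\sum_{n\in\mathbb Z+1/2}e^{i\varphi n}(ih-n)^{-r}$. The Fourier series of an exponential gives

$$
F_1=-\frac{i\pi e^{(\pi-\varphi)h}}{\cosh\pi h}\quad(0<\varphi<2\pi),\qquad F_{r+1}=\frac ir\,\partial_hF_r,\qquad F_r(\varphi+2\pi)=-F_r(\varphi). \tag{6}
$$

In particular, $F_2$ and $F_4$ are real, and

$$
F_4(0)=\pi^4\left(\mathrm{sech}^4\pi h-\tfrac23\mathrm{sech}^2\pi h\right),
$$

which equals $-\pi^4/12$ at $h_K$.

## III. Analytical results

### A. Exact streets and their normal modes

Angle brackets denote the mean over $\theta$.

**Theorem 1.** *Fix $N_\pm$ as above. For sufficiently small $\varepsilon$, all $h>0$, and all $\chi$, Eq. (1) has an exact solution $X_j=X^{\sigma_j}(\theta_j)$. The functions $X^\pm$ are $2\pi$-periodic and $O(\varepsilon)$, with $\langle y^\pm\rangle=0$, and $U=2\pi\tanh\pi h+O(\varepsilon)$. The size ratio of the rows is $(N_-/N_+)^{1/2}+O(\varepsilon)$. In the symmetric case $X^+=X^-$.*

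*Proof.* Since $\theta_k=\theta_j-\chi n$, the equations take the form $\partial_\theta X=\varepsilon\mathcal F(X,U,h,\varepsilon)$, where $\mathcal F$ is analytic on absolutely convergent Fourier series. Take $x^\pm,a^\pm$ odd and $y^\pm,p^\pm$ even. By reversibility, each component of $\mathcal F$ has the opposite parity, so the $y$ and $p$ components have zero mean.

We impose $\langle y^\pm\rangle=0$ and solve

$$
X-\langle X\rangle=\varepsilon\,\partial_\theta^{-1}(\mathcal F-\langle\mathcal F\rangle),\qquad \langle\mathcal F_a^\pm\rangle=0,\qquad\langle\mathcal F_x^+\rangle=0 .
$$

At $\varepsilon=0$, the first equation makes $X$ constant. The others then read $p^\pm=0$ and $U=2\pi\tanh\pi h$. The linearization is triangular and invertible, so the implicit function theorem gives a locally unique solution, analytic in $(h,\varepsilon)$.

It remains to check that $\langle\mathcal F^-_x\rangle=0$. The time averages of $f_{jk}$ are antisymmetric and invariant under $(j,k)\to(j+2,k+2)$. The same-row terms therefore cancel, and the cross-row terms give both rows the same mean velocity. Finally, uniqueness gives $X^+=X^-$ in the symmetric case. ∎

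Let $\Gamma$ be the exponential growth rate of the linearized flow on square-summable perturbations. We call a street *spectrally stable* if $\Gamma=0$.

We use the scaled perturbation

$$
V_j=(\delta x_j,\ \delta y_j,\ \varepsilon\,\delta a_j/2,\ \varepsilon\,\delta p_j/2),
$$

whose components are again labeled $x,y,a,p$. The linearized equations remain analytic at $\varepsilon=0$, because the internal variables enter Eq. (2) only through $q,q'=O(\varepsilon)$.

**Lemma 1.** *For a symmetric street with small $\varepsilon$, there is a continuous $4\pi$-periodic $4\times4$ matrix $L(\varphi)$ with the following properties.*

1. *$\Gamma$ is the largest real part of an eigenvalue of $L(\varphi)$ for $0\le\varphi\le2\pi$. As an element of $C^{1,1}[0,2\pi]$, $L$ is analytic in $(h,\varepsilon)$.*
2. *$L(-\varphi)=\overline{L(\varphi)}=-\Sigma L(\varphi)\Sigma$, where $\Sigma=\mathrm{diag}(-1,1,-1,1)$.*
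3. *$iGL$ is Hermitian for a Hermitian matrix $G=G_0+O(\varepsilon)$, where $v^*G_0v=-4\,\mathrm{Im}(\bar xy+\bar ap)$.*
4. *At $\varphi=0$, columns $x$ and $a$ vanish and are differentiable. At $\varphi=2\pi$, column $y$ vanishes and is differentiable, and row $x$ vanishes.*

*Proof.* On perturbations $V_j=e^{i\varphi j/2}v(\theta_j)$, the linearized vector field acts on $v$ as a bounded operator $\mathcal A(\varphi)$. We seek solutions $e^{i\varphi j/2}P(\theta_j)e^{Lt}v_0$ with $P=1+\sum_{l\ne0}R_l(\varphi)e^{il\theta}$. This requires

$$
\varepsilon^{-1}\partial_\theta P=\mathcal AP-PL,\qquad L=\langle\mathcal AP\rangle. \tag{7}
$$

After integration in $\theta$, this is a contraction in the norm $\sum_l\sup_\varphi|R_l|$. Its solution is $P=1+O(\varepsilon)$, uniformly in $h$. Superposition over $\varphi$ gives a time-periodic change of variables on $\ell^2$, within $O(\varepsilon)$ of the identity, which turns the flow into the Fourier multiplier $e^{L(\varphi)t}$. Reality, reversibility, and uniqueness give property 2. The formula for $\Gamma$ follows.

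*Regularity.* The operator $\mathcal A$ is built from multiplications and lattice sums. Kernels that are $O(n^{-4})$ give $C^2$ functions of $\varphi$. Terms proportional to $n^{-3}$ or $sn^{-3}$ give piecewise cubic $C^{1,1}$ symbols.

The only slower kernels come from differentiating $2s/D$ in Eq. (2). They are $n^{-2}$ acting directly on $\delta y_k$, and $sn^{-2}$ acting directly on $\delta x_k$. On harmonic $l$, their symbols are piecewise quadratic in $\varphi-l\chi$. The first has corners at $4\pi\mathbb Z$, and the second at $2\pi+4\pi\mathbb Z$.

These corners are harmless because of antisymmetry. Write $\delta\dot y_j=e^{i\varphi j/2}\sum_ng_n(\theta_j)$, where term $n$ is the contribution of pair $j+2n$. The $l$th Fourier coefficients obey

$$
g_{n,l}=-e^{i(\varphi-l\chi)n}g_{-n,l}.
$$

Hence the $y$ component of $(\mathcal Av)_l$ vanishes at the first set of corners, for every $v$. The same argument for $\sigma_j\delta\dot x_j$ shows that the $x$ component vanishes at the second set.

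Consider the space with norm $\sum_l\|R_l\|_{C^{1,1}[0,2\pi]}$, and its closed subspace in which rows $y$ and $x$ of each $R_l$ vanish at their respective corners. A corner multiplied by a $C^{1,1}$ function vanishing there is again $C^{1,1}$. For $l=0$ the corners lie only at the endpoints. Since $(PL)_l=R_lL$, Eq. (7) preserves this subspace and is a contraction there. This proves property 1.

*Hermitian form.* In the variables $V$, the symplectic form is $2\sum(dx\wedge dy+da\wedge dp)+O(\varepsilon)$. Pull it back by the change of variables and average over a period. The result is conserved by $e^{Lt}$. It is also translation invariant, because a shift in $j$ equals a time delay. Its symbol, multiplied by a constant, is $G$.

*Endpoints.* For small $\varepsilon$, the only zero-mean periodic solution of

$$
\varepsilon^{-1}\partial_\theta w=\mathcal Aw-P\langle\mathcal Aw\rangle \tag{8}
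$$

is $w=0$. If $v$ is a periodic solution of $\varepsilon^{-1}\partial_\theta v=\mathcal Av$, then $w=v-P\langle v\rangle$ solves Eq. (8), and $L\langle v\rangle=-\langle\mathcal Aw\rangle=0$. Horizontal and time translations supply such $v$ at $\varphi=0$. Vertical translation supplies one at $2\pi$. This gives the vanishing columns. The vanishing row is the antisymmetry identity with $l=0$.

Let $e$ be the basis vector of one of these columns, and let $w$ be the jump of $\partial_\varphi Pe$ at the corresponding endpoint. Each corner of $\mathcal A$ there multiplies a vanishing component of $Pe$. Since also $Le=0$, differentiating Eq. (7) shows that $w$ solves Eq. (8). Thus $w=0$, and $\partial_\varphi Le$ has no jump. ∎

At $\varepsilon=0$ we have $L=\langle\mathcal A\rangle$, and Eq. (5) gives two blocks. With $u_\pm=x\pm iy$, they are

$$
i\dot u_\pm=2(B\pm C)u_\pm\pm2Au_\mp,\qquad \dot a=p,\quad \dot p=-\omega_R^2a, \tag{9}
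$$

where

$$
A=\tfrac12\varphi(2\pi-\varphi)-F_2(0),\qquad 2B=F_2(-\varphi)-F_2(\varphi),\qquad 2C=F_2(-\varphi)+F_2(\varphi),
$$

$$
\omega_R^2=48\sum_{n=\frac12,\frac32,\dots}J_n\sin^2\frac{n\varphi}2,\qquad J_n=\mathrm{Re}\frac{e^{i\chi n}}{(ih-n)^4}. \tag{10}
$$

The first block is von Kármán's. Its growth rate is $\Gamma_K(h)=\max_\varphi2\,\mathrm{Re}\sqrt{A^2-C^2}$. Since $C(\pi)=0$,

$$
\Gamma_K(h)\ge\pi^2\,|1-2\,\mathrm{sech}^2\pi h|. \tag{11}
$$

The second block describes the phases of the pairs.

The blocks have size two, so the unperturbed resolvent is $O(\delta^{-2})$ at a small distance $\delta$ from the spectrum. The eigenvalues therefore move by at most $O(\sqrt\varepsilon)=O(d)$, uniformly in $h$ and $\varphi$.

**Lemma 2.** *At $h=h_K$, the frequencies $\omega_\pm=2B\pm2\,\mathrm{sgn}(C)\sqrt{C^2-A^2}$ are real and positive on $(0,2\pi)$. They coincide only at $\varphi=\pi$, and they have distinct slopes at each endpoint. Moreover, $\omega_+'(0)>10$ and $\omega_-\le15.6\sin(\varphi/4)$.*

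*Proof.* Let $\lambda=\pi h_K=\ln(1+\sqrt2)$ and $\beta=1-\varphi/\pi$. Equation (6) gives

$$
2A=-\pi^2\beta^2,\qquad 2B=\pi^2(\cosh\lambda\beta-\sqrt2\beta\sinh\lambda\beta),\qquad 2C=\pi^2\beta\,c(\beta),
$$

where $c=\sqrt2\cosh\lambda\beta-\beta^{-1}\sinh\lambda\beta$. Hence

$$
\omega_\pm=\pi^2(1-\beta^2)(b_1\pm\beta b_2),\qquad b_1=\frac{2B}{\pi^2(1-\beta^2)},\qquad b_2^2=\frac{c^2-\beta^2}{(1-\beta^2)^2}.
$$

The function $B$ vanishes at $\beta=1$, and all its nonconstant coefficients in powers of $\beta^2$ are negative. Thus $b_1$ has nonnegative coefficients, with $b_1(0)=1$ and $b_1(1)=(\sqrt2+\lambda)/2$. It follows that $1\le b_1\le1+0.15\beta^2$.

The coefficients of $c$ are positive, and $c(1)=c'(1)=1$. So $c^2-\beta^2$ has a double zero at $\beta^2=1$ and positive coefficients from order $\beta^4$ on. The polynomial $[z^r-1-r(z-1)]/(1-z)^2$ has nonnegative coefficients for each $r\ge2$, and therefore so does $b_2^2$. Consequently

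$$
0.53<\sqrt2-\lambda\le b_2\le\tfrac12(\lambda^2+2\sqrt2\lambda-2)^{1/2}<0.57 .
$$

This proves every claim except the last.

For that claim, put $e=1-\beta$. We have

$$
(1+\beta)(b_1-\beta b_2)\le1.24-0.128e^2 .
$$

For $\beta\ge0$, the right side exceeds the left by at least $e(0.16-0.198e+0.15e^2)\ge0$. For $\beta\le0$, the left side is at most $1+0.43\beta-0.42\beta^2$, which is termwise below $1.112+0.256\beta-0.128\beta^2$. Now use $\sin(\varphi/4)\ge(\varphi/4)(1-0.103e^2)$ and $4\pi\times1.24<15.6$. ∎

In particular, $\Gamma_K(h_K)=0$, which is von Kármán's result.

### B. Symmetric street

**Theorem 2.** *The following statements hold for the symmetric streets of Theorem 1 when $d$ is sufficiently small.*

*(a) Fix $h$ and $\chi$ with $F_4(\chi)<0$. A mode that enlarges the pairs in one row and shrinks those in the other grows at the rate*

$$
\sqrt{24\,|F_4(\chi)|}+O(d^2).
$$

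*For every $h$, this applies to exactly half of all twists, in measure.*

*(b) There is a constant $c_0>0$ such that both untwisted streets have $\Gamma\ge c_0d^2$ for every $h>0$.*

*(c) Fix $\chi$ such that, at $h=h_K$,*

$$
\inf_{0<\varphi<2\pi}\frac{\omega_R^2-\omega_-^2}{\sin^2(\varphi/4)}>0. \tag{12}
$$

*Then the street is spectrally stable for exactly one spacing ratio, $h_*=h_K+O(d^2)$. Condition (12) holds whenever $|\chi+8\arctan2h_K|\le\tfrac12$.*

*Proof of (a).* At $\varphi=2\pi$, perturbations alternate as $(-1)^j$. The von Kármán block is nilpotent there, and $\omega_R^2=24F_4(\chi)$. The positive eigenvalue of the internal block is thus simple and moves by $O(\varepsilon)$. Its eigenvector has $p\ne0$, so the mean sizes of the two rows change oppositely. By Eq. (6), $F_4$ changes sign under $\chi\to\chi+2\pi$ and has finitely many zeros per period. ∎

*Proof of (b).* Suppose that $\Gamma/\varepsilon\to0$ along a sequence $(h,\varepsilon)$ with $\varepsilon\to0$. Equation (11) forces $h\to h_K$. Since $F_4(0)<0$ there, the mode in (a) excludes $\chi=0$. We therefore take $\chi=2\pi$.

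Put $\varphi=\pi+\kappa$. At $h_K$, Eqs. (6) and (10) give, to first order in $\kappa$,

$$
2(B\pm C)=\pi^2\mp v\kappa,\qquad \omega_R=\pi^2+v'\kappa,\qquad v=\pi(\sqrt2-\lambda),\quad v'=\pi\lambda>v .
$$

The internal mode is thus exactly resonant with both marginal von Kármán modes.

Use the coordinates $u_+$, $u_-$, and $u_{3,4}=\pi a\pm ip/\pi$. In them $G_0=\mathrm{diag}(1,-1,1,-1)$, and $iL$ is real by property 2 of Lemma 1.

We next compute the coupling. The block of $\mathcal A$ taking $(x,y)$ to $(a,p)$ is $O(\varepsilon)$. By Eq. (7), the same block of $P$ is $O(\varepsilon^2)$. To first order, that block of $L$ is therefore $\varepsilon/2$ times the corresponding derivative of Eq. (5).

Let $W=\pi^5/\sqrt2$. Equation (6) gives $F_5(0)=-iW/12$ and $F_5(\pi)=iW/8$. The resulting term in $\dot p$ is

$$
\frac\varepsilon2\,(-48)\left[x\,\mathrm{Im}F_5(0)+y\,F_5(\pi)\right]=\frac{\varepsilon W}2(5u_--u_+).
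$$

By property 3, the first-order perturbation on the resonant space $(u_+,u_-,u_3)$ is symmetric with respect to $\mathrm{diag}(1,-1,1)$. After real shifts of $\kappa$ and of the frequency, both $O(\varepsilon+|h-h_K|)$, it takes the form

$$
M=\begin{pmatrix}-v\kappa&g&b\\-g&v\kappa&5b\\ b&-5b&v'\kappa+\Delta\end{pmatrix},\qquad b=\frac{\pi^4\varepsilon}{2\sqrt2}. \tag{13}
$$

Here $g$ and $\Delta$ are real linear functions of $(h-h_K,\varepsilon)$, and $\partial_hg=2\partial_hA\neq0$.

If $|h-h_K|/\varepsilon$ is unbounded, the mode $\varphi=\pi$ has a growth rate of order $|h-h_K|\gg\varepsilon$ along a subsequence. This is a contradiction. We may therefore assume that $g/\varepsilon$ and $\Delta/\varepsilon$ converge. It suffices to show that, whatever $g$ and $\Delta$ are, $M$ has a nonreal eigenvalue for some $\kappa$. Scaling $\kappa$ with $\varepsilon$ then gives $\liminf\Gamma/\varepsilon>0$.

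Write an eigenvalue of $M$ as $w+v'\kappa+\Delta$, and put $r_\pm=(v'\pm v)\kappa+\Delta$. The characteristic equation is

$$
w^3+(r_++r_-)w^2+(r_+r_-+g^2+24b^2)w+b^2(25r_+-r_--10g)=0 .
$$

Assume that all roots are real for all $\kappa$. By the signs of the coefficients, they are all negative as $\kappa\to+\infty$ and all positive as $\kappa\to-\infty$. Each of the three ordered roots must therefore vanish somewhere.

The constant term has a single simple zero $\kappa_0$, so all three roots vanish at $\kappa_0$. The other two coefficients are then $O(|\kappa-\kappa_0|)$, and so is the sum of the squares of the roots. As the roots are real, their product is $O(|\kappa-\kappa_0|^{3/2})$. This contradicts the simplicity of the zero. ∎

*Proof of (c).* We first verify the explicit interval. In Eq. (10),

$$
J_{1/2}=(\tfrac14+h_K^2)^{-2}\cos\left(\tfrac\chi2+4\arctan2h_K\right),\qquad 9.25<(\tfrac14+h_K^2)^{-2}<9.26 .
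$$

We also have $|J_n|\le n^{-4}$, $|\sin(n\varphi/2)|\le2n\sin(\varphi/4)$, and $\sum_{n\ge3/2}4/n^2=2\pi^2-16<3.74$. On the stated interval, these give

$$
\omega_R^2\ge48\,(9.25\cos\tfrac14-3.74)\sin^2\tfrac\varphi4\ge250\sin^2\tfrac\varphi4 .
$$

Since $15.6^2<244$, Lemma 2 gives Eq. (12). The same bounds show that $|\omega_R|\le6.3\,\varphi$ for every twist.

Now assume Eq. (12). We treat four ranges of $\varphi$, with the neighborhoods chosen independently of $\varepsilon$.

*Near $\pi$.* This step follows the mechanism of Refs. [2,3]. The two frequencies near $\pi^2$ are separated from $\pm\omega_R$. Spectral projection of $u_\pm$ gives a real $2\times2$ matrix $(m_{ij})$ that is $C^1$ in $(\varphi,h,\varepsilon)$. Put $\mu=m_{11}-m_{22}$. At $\varepsilon=0$ we have $\mu=4C$ and $m_{12}=2A$. The real part of property 3 gives

$$
m_{21}=-[1+O(\varepsilon)]\,m_{12}+O(\varepsilon)\,\mu .
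$$

At $(\pi,h_K)$, both $A$ and $C$ vanish, $\partial_\varphi A=\partial_hC=0$, and $\partial_hA\,\partial_\varphi C\ne0$. The equations $\mu=m_{12}=0$ therefore have a locally unique solution $(\varphi_*,h_*)=(\pi,h_K)+O(\varepsilon)$.

At $h=h_*$, the ratio $|m_{12}/\mu|$ is small for $\varphi\ne\varphi_*$ near $\pi$. The discriminant $\mu^2+4m_{12}m_{21}$ is then nonnegative, and both frequencies are real. For nearby $h\neq h_*$, the discriminant is negative at the zero of $\mu$. More distant $h$ are unstable by Eq. (11). From now on we set $h=h_*$.

*Away from $0$, $\pi$, and $2\pi$.* We use Krein signatures [13]. The form $G_0$ is positive on the modes $\omega_+,\omega_R$ and negative on the modes $\omega_-,-\omega_R$. By Lemma 2 and Eq. (12), these two groups are disjoint. Their spectral subspaces remain $G$-definite for small $\varepsilon$, so all frequencies remain real.

*Near $0$.* Split the variables into $(x,a)$ and $(y,p)$. By property 2, the diagonal blocks of $L$ are odd in $\varphi$, and hence $O(\varphi)$. The block taking $(x,a)$ to $(y,p)$ is even. By properties 1 and 4, it is $O(\varphi^2)$. The changes of these blocks from their unperturbed values obey the same bounds with an extra factor $\varepsilon$.

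With $T=\mathrm{diag}(\varphi,1,\varphi,1)$, the matrix $i\varphi^{-1}TLT^{-1}$ therefore changes by $O(\varepsilon)$, uniformly in $\varphi$. As $\varphi\to0$, its unperturbed eigenvalues tend to the four distinct numbers

$$
-\omega_R'(0)<\omega_-'(0)<\omega_R'(0)<\omega_+'(0).
$$

Its characteristic polynomial is real, so these simple eigenvalues remain real.

*Near $2\pi$.* Put $\kappa=2\pi-\varphi$. By Lemma 1, row $x$ and column $y$ of $L$ are $O(\kappa)$, and their common entry is $O(\kappa^2)$. Their changes again carry an extra factor $\varepsilon$. Dividing that row and that column by $\kappa$ gives, uniformly for bounded $w$,

$$
\kappa^{-2}\det(\kappa w-iL)=\left(w-\frac{\omega_+}\kappa\right)\left(w-\frac{\omega_-}\kappa\right)(\kappa^2w^2-\omega_R^2)+O(\varepsilon).
$$

The left side is real for real $w$. The two slopes are distinct, and $\omega_R(2\pi)>0$. There are thus two sign changes, which give two small real frequencies. The other two frequencies are simple and close to $\pm\omega_R(2\pi)$, so they are real as well. ∎

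### C. Modulated street

We now turn to streets with larger pairs in one row, the pattern produced by the vibrating obstacle in Ref. [7].

**Theorem 3.** *For a modulated street with fixed $N_+\ne N_-$,*

$$
\Gamma=\Gamma_K(h)+O(d),
$$

*uniformly in $h$ and $\chi$. In particular, $\Gamma=O(d)$ at $h_K$ for every twist.*

*Proof.* Apply the contraction (7) in the supremum norm, with four components for each row. At $\varepsilon=0$, the force in Eq. (5) is absent. The $8\times8$ matrix $L$ then splits into the von Kármán blocks at $\varphi$ and $\varphi+2\pi$, and two copies of the nilpotent block $\dot a=p$, $\dot p=0$. The resolvent estimate after Eq. (11) applies unchanged. ∎

Modulation thus removes the order-one instability of Theorem 2(a). It remains to find how large an imbalance must be in order to survive.

Consider all $\ell$-periodic staggered configurations,

$$
Z_{j+2}=Z_j+1,\qquad \zeta_{j+2}=\zeta_j,\qquad Z_0-Z_1=-\tfrac12+ih .
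$$

By antisymmetry the two rows have equal center velocities, so this class is invariant under Eq. (1). Label the rows by $\pm$, put $F=F_4(0)$, and define

$$
\Theta=\alpha_+-\alpha_-,\qquad \Pi=\nu_+-\nu_-=\frac4{d_+^2}-\frac4{d_-^2},\qquad E=\frac{\Pi^2}2-24F\cos\Theta .
$$

**Theorem 4.** *Fix $h$ with $F\ne0$, a tolerance $\eta>0$, and initial values $(\Theta_0,\Pi_0)$ with $|E_0|\ne24|F|$. If the pairs are initially small enough, the exact solution satisfies $|E(t)-E_0|<\eta$ for all $t$. Moreover:*

- *if $E_0>24|F|$, the same row has the larger mean size for all time;*
- *if $E_0<24|F|$, the rows exchange roles infinitely often.*

*Proof.* All $D$ are constant on this class, and $S_j=S$ is a real constant. The variables $(\rho_\pm,\alpha_\pm)$ form an autonomous system with two degrees of freedom. Its Hamiltonian is

$$
H=-\tfrac12\ln(\rho_+\rho_-)+\tfrac S2(\rho_+\cos\alpha_++\rho_-\cos\alpha_-)+O(\rho^2).
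$$

Let $1/\varepsilon$ be the initial mean of $\nu_\pm$, and put $p_\pm=\nu_\pm-1/\varepsilon$. Then

$$
H=\text{const}+\tfrac\varepsilon2\,[\,p_++p_-+O(\varepsilon)\,].
$$

On the energy level, $(\Theta,\Pi)$ are therefore coordinates on the section $\alpha_+\in2\pi\mathbb Z$.

Integrate Eq. (4) over one return time, $2\pi\varepsilon+O(\varepsilon^2)$. On a fixed complex neighborhood of any bounded region, the return map differs by $O(\varepsilon^2)$ from the time-$2\pi\varepsilon$ map of the pendulum

$$
\dot\Theta=\Pi,\qquad \dot\Pi=-24F\sin\Theta . \tag{14}
$$

The return map preserves $\oint\rho_-\,d\alpha_-$, so every simple closed curve around a pendulum annulus meets its image.

Take an annulus that avoids the center and the separatrix of the pendulum. In angle–energy variables, the map is

$$
(\vartheta,E)\mapsto\big(\vartheta+2\pi\varepsilon[\,\Omega(E)+f\,],\ E+\varepsilon g\big),\qquad f,g=O(\varepsilon),
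$$

where the pendulum frequency satisfies $\Omega'(E)\ne0$. Moser's small-twist theorem [14] states that an analytic map of this form with the intersection property has an invariant circle, provided $f$ and $g$ are below a bound independent of $\varepsilon$.

Apply this theorem to one thin annulus on each side of $E_0$. The orbit is trapped between the two circles, and $E$ changes by only $O(\varepsilon)$ between returns. This proves the first claim, for $\eta$ as small as we wish.

Above the separatrix, $\Pi^2/2\ge E-24|F|>0$, so $\Pi$ keeps its sign. Below it, $\vartheta$ advances by a small amount bounded away from zero at each return. The orbit then circles the center forever, and $\Pi$ changes sign on every circuit. ∎

The first alternative holds for every $\Theta_0$ precisely when $\Pi_0^2>96|F|$. At von Kármán's ratio, and in physical units, this sharp small-pair threshold is

$$
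\left|\frac1{d_+^2}-\frac1{d_-^2}\right|>\frac{\pi^2}{\sqrt2\,\ell^2}. \tag{15}
$$

It corresponds to a relative size difference of only about $3.5\,(d/\ell)^2$.

## IV. Conclusions

We have given an analytic theory of symmetric and modulated streets of corotating pairs. Both kinds exist as exact point-vortex solutions. The row symmetry can break without a vibrating obstacle, and it does so for half of all twists at a rate of order $\hbar/(m\ell^2)$. In a periodic street, an imbalance above the threshold (15) is permanent. Inside the separatrix of Eq. (14), the enlarged row alternates forever.

Von Kármán's criterion is not sufficient for a street of pairs, however tight the pairs are. The untwisted streets are unstable at every spacing. A suitable twist keeps the internal mode away from the negative-energy mode and restores spectral stability at a single spacing.

These results describe the wake after it has formed. We have not derived the shedding process or its dependence on the vibration amplitude and frequency. Sound emission is absent from Eq. (1), and the required smallness of $d/\ell$ has not been quantified, so we do not claim quantitative agreement with the simulations of Ref. [7]. Theorem 2(c) excludes exponential growth in the linearized problem only, and Theorem 3 leaves room for a slow instability of modulated streets.
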